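\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand\scheme[1]{\langle #1\rangle}
\newcommand\RP{\mathbb{RP}^2}
\newcommand\FF{\mathbb{F}_2}
\newcommand\coll{\mathfrak{S}}
\newcommand\tri{\mathcal{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\p[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Maximal T-curves in degrees $8$ and $9$ by hand]{Maximal T-curves in degrees eight and nine\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic curves, combinatorial patchworking, T-curves, Harnack splits}

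\begin{document}

\begin{abstract}
Geiselmann, Joswig, Kastner and Wack showed that maximal T-curves realize exactly $38$ real schemes in degree eight and $225$ in degree nine. Their proof evaluates about $10^{11}$ and $6\cdot10^{13}$ collections of Harnack splits on graphics cards. We prove both theorems by hand. A local rule reads the nesting of the ovals off the splits. It shows that, apart from three kinds of corner cuts, a split matters only if it encloses one of nine lattice points. We list all the schemes and give a regular patchwork for each.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A smooth real plane curve of degree $d$ is \emph{maximal}, or an \emph{$M$-curve}, if it has $\frac12(d-1)(d-2)+1$ components, the most that Harnack's theorem~\cite{Har76} allows. Hilbert's sixteenth problem asks how these components can be arranged. A few cases remain open in degree eight~\cite{Ore02}, and many in degree nine.

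A principal source of examples is Viro's combinatorial patchworking~\cite{Vir84a}, whose output is called a T-curve. The question of what it achieves in degree eight goes back to Itenberg and Viro~\cite{IV96}. In~\cite{G+26}, $38$ maximal schemes were constructed in this way and $12$ were ruled out. Geiselmann, Joswig, Kastner and Wack~\cite{GJKW26} then settled degrees eight and nine. They used Haas' description of maximal T-curves by Harnack splits~\cite{Haa97} and searched through all collections of splits by computer. We give a proof of their two theorems that needs no computer.

Since the number of ovals is known, we may omit the empty outer ovals and the pseudo-line from the usual notation. The \emph{symbol} $(x_1,\dots,x_k)$, an unordered list of positive integers, stands for $1\scheme{x_1}\sqcup\dots\sqcup1\scheme{x_k}$. The symbol $(x[c])$ stands for $1\scheme{(x-1)\sqcup1\scheme{c}}$.

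\begin{theorem}\label{thm:8}
Maximal T-curves of degree $8$ realize exactly $38$ real schemes. Their symbols form the following set $\cL_8$, where $n$ runs through $3,7,11,15$:
\begin{itemize}
\item $(n)$, and $(x,y)$ with $x+y=n$ except for $(9,6)$ \hfill\textup{(19 symbols);}
\item $(x,y,z)$ with $x,y,z$ odd and $x+y+z=n\le11$ \hfill\textup{(7 symbols);}
\item $(n[1])$, $(3[8])$, $(7[8])$, and $(7[c])$, $(11[c])$ for $c=3,4,5$ \hfill\textup{(12 symbols).}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:9}
Maximal T-curves of degree $9$ realize exactly $225$ real schemes. Their symbols form the set $\cL_9$ in Table~\ref{tab:nine}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llr@{\qquad}llr}
\toprule
symbol & range & number & symbol & range & number\\
\midrule
$(\,)$ & & 1 & $(x,1,1)$ & $x\le14$ & 14\\
$(x)$ & $x\le20$ & 20 & $(x,3,1)$ & $x\le12$ & 11\\
$(x,1)$ & $x\le19$ & 19 & $(x,5,1)$ & $x\le9$ & 7\\
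$(x,2)$ & $x\le17$ & 16 & $(x,7,1)$ & $x\le9$, $x\ne6$ & 5\\
$(x,3)$ & $x\le13$, $x=17$ & 12 & $(x,9,1)$ & $x\le5$, $x=7$ & 2\\
$(x,4)$ & $x\le14$ & 11 & $(x,3,3)$ & $x\le9$ & 8\\
$(x,5)$ & $x\le14$ & 10 & $(x,5,3)$ & $x=1,3,4,5,7,8$ & 4\\
$(x,6)$ & $x\le8$ & 3 & $(x,5,5)$ & $x=1,2,3,5$ & 2\\
$(x,7)$ & $x\le11$, $x=13$ & 6 & $(x[1])$ & $x\le20$ & 20\\
$(x,8)$ & $x\le12$ & 5 & $(x[3])$, $(x[4])$ & $x=3$, $7\le x\le16$ & 22\\
$(9,1,1,1)$ & & 1 & $(x[5])$ & $7\le x\le16$ & 10\\
$\mu\sqcup\nu$ & & 6 & $(x[8])$ & $3\le x\le12$ & 10\\
\bottomrule
\end{tabular}
\medskip
\caption{The set $\cL_9$. Here $\mu,\nu\in\{(1,1),(5,1),(3,3)\}$, and $\sqcup$ is concatenation. A symbol is counted in the first row that contains it.}
\label{tab:nine}
\end{table}

The main tool is Proposition~\ref{prop:rule}. It attaches an oval to each interior lattice point and tells which oval surrounds it. With this rule the contributions of the splits can be added up, so collections need not be examined one by one. What remains is a case distinction based on one table of small lattice polygons. It takes less than a page in degree eight and about three pages in degree nine.

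The rule refines the zone-by-zone count of even and odd ovals due to Itenberg~\cite{Ite95} and Haas~\cite{Haa97}; see also~\cite{LeT21}. In degree eight, the splits that change this count and the resulting bound $n\le15$ were found in \cite[Lemma~18, Theorem~21]{G+26}; we derive what we need again. Discarding ineffective splits is also one of the reductions in~\cite{GJKW26}. The totals in~\cite{GJKW26} served as a check on our case analysis, but no result of these two papers is used in the proof.

Section~\ref{sec:preliminaries} states the known results on which we rely. Section~\ref{sec:method} proves the rule and a criterion for regularity. Section~\ref{sec:reductions} determines the splits that matter and their combined effect. Section~\ref{sec:results} proves the two theorems.

\section{Preliminaries}\label{sec:preliminaries}

Let $\Delta=d\Delta_2$ be the triangle with corners $(0,0)$, $(d,0)$, $(0,d)$. The \emph{parity} of a lattice point $u$ is its class $\bar u\in\FF^2$. The parity $(0,0)$ is \emph{even}, and the other three are \emph{odd}. The \emph{height} of a point over a side of $\Delta$ is its lattice distance from that side.

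Let $\tri$ be a unimodular triangulation of $\Delta$ with signs $\sigma(u)\in\FF$ at its vertices. The four mirror images of $\Delta$ in the coordinate axes form a square, which becomes $\RP$ when opposite boundary points are identified. The image of $u$ in the quadrant $s\in\FF^2$ gets the sign $\sigma(u)+s\cdot\bar u$. The patchworked curve separates the vertices of different signs in every triangle. If $\tri$ is regular, it is isotopic to an algebraic curve of degree $d$~\cite{Vir84a} and is called a \emph{T-curve}. Its isotopy class is its \emph{real scheme}, and the components of its complement are its \emph{regions}.

A \emph{Harnack split} is a path of one or two primitive segments that meets $\partial\Delta$ exactly in its two ends, the \emph{feet}. In the first case it is \emph{simple}. In the second case it is \emph{double}, and we require its feet to have equal parity; its segments are the \emph{legs} and its middle vertex is the \emph{apex}. So a split $S$ carries two parities. Let $\tau_S$ be zero on one side of $S$, and on the other side let it be the nonzero affine function $\FF^2\to\FF$ that vanishes at these two parities.

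By a \emph{collection} $\coll$ we mean a set of splits whose segments are distinct edges of one unimodular triangulation. It is \emph{regular} if this triangulation can be chosen regular. Put $\sigma_\coll=\eta+\sum_{S\in\coll}\tau_S$, where $\eta(x,y)=(x+1)(y+1)$. Up to an affine function, which only reflects the curve, $\sigma_\coll$ depends just on the set of segments.

\begin{theorem}[Haas; {\cite[Theorem 7.3.0.10]{Haa97}, \cite[Theorem 4.6]{BBR17}}]\label{thm:haas}
If a regular unimodular triangulation $\tri$ contains the segments of a collection $\coll$, then the T-curve of $(\tri,\sigma_\coll)$ is maximal. Up to isotopy, every maximal T-curve arises in this way.
\end{theorem}

We also use two classical facts about algebraic $M$-curves of degree eight. The first follows from B\'ezout's theorem, and the second is due to Viro~\cite{Vir84b}.

\begin{theorem}\label{thm:viro}
The real scheme of an $M$-curve of degree $8$ has a symbol $(x[c])$ or $(x_1,\dots,x_k)$ with $k\le3$. If $k=3$, then all $x_i$ are odd.
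\end{theorem}

\section{Method}\label{sec:method}

\subsection{The nesting rule}

Fix a collection. We think of coinciding feet as slightly pulled apart, and of the feet at a corner as pushed onto one of the two adjacent sides, chosen at will. Then each split cuts off a unique part of $\Delta$ with at most one corner. This is its \emph{zone}, and it meets $\partial\Delta$ in an \emph{arc}. The zone of a double split is given the parity of its feet. Each side of $\Delta$ carries two parities, and two sides share only the parity of their common corner. Hence if such a zone contains a corner, it has the parity of that corner.

The double splits with apex $p$ form the \emph{star} $p$. We pair up neighboring legs of equal parity in such a way that the zones of one star and one parity do not overlap. Two zones together miss a corner, so the zones of disjoint splits are nested or disjoint. We can therefore insert the stars and simple splits one at a time, so that no zone contains an earlier split. At each stage the splits cut $\Delta$ into \emph{cells}.

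\begin{definition}\label{def:rule}
The \emph{labels} are the interior lattice points of $\Delta$, a letter $E$ and, for even $d$, a letter $B$. Each cell has a \emph{state}, which is a map $R$ from parities to labels. Initially $R$ is constantly $E$, except that $R(0,0)=B$ for even $d$. If the cell meets a side with parities $\alpha,\alpha'$, then $R$ takes a single value $o$ at the other two parities, and we write $R=(a,a',o)$ with $a=R(\alpha)$ and $a'=R(\alpha')$. An insertion changes the state as follows, and nowhere else.
\begin{center}
\begin{tabular}{ll}
simple zone at a corner of parity $\alpha$, no foot of parity $\alpha$: & $(a,o,o)\mapsto(o,a,a)$,\\
zone of parity $\alpha$, apex $p$ at even height: & $(a,a',o)\mapsto(p,a',o)$,\\
zone of parity $\alpha$ only, apex $p$ at odd height: & $(a,a',o)\mapsto(p,o,a')$,\\
zones of both parities $\alpha,\alpha'$ with apex $p$: & $(a,a',o)\mapsto(a',a,p)$.
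\end{tabular}
\end{center}
The \emph{parent} of an interior point $u$ is $R(\bar u)$. Here $R$ is the final state at $u$ or, if $u$ is an apex, the state into which its star was inserted. The parent of $B$ is $E$.
\end{definition}

A cell that meets both sides at a corner of parity $\alpha$ has $a'=o$. So the rule does not depend on which of the two sides is used.

\begin{proposition}\label{prop:rule}
The regions of the T-curve of a regular collection correspond bijectively to the labels. The region $E$ lies outside all ovals, and every other region is separated from its parent by its outer oval.
\end{proposition}

\begin{proof}
On a closed cell, $\sigma_\coll$ is $\eta$ plus an affine function. So in each mirror image of the cell one parity $\gamma$ has the sign opposite to the other three, and each $\gamma$ occurs once. Call this image the \emph{$\gamma$-copy}. In it the curve just cuts off the vertices of parity $\gamma$. Adding a nonconstant affine function with equal values at $\alpha\neq\beta$ turns $\gamma$ into $\gamma+\alpha+\beta$. Hence along a boundary edge or a split segment with parities $\alpha,\beta$, the $\gamma$-copy is glued to the $(\gamma+\alpha+\beta)$-copy of the same or the adjacent cell, respectively.

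We label the vertices in the $\gamma$-copy of a cell with final state $R$. A boundary vertex $v$ of parity $\alpha$ gets $a'$ if $\gamma\in\{\alpha,\alpha'\}$, and $o$ otherwise. For an interior vertex $u$, let $L_u$ be the state that defines its parent, with the value at $\bar u$ replaced by $u$. Let $t$ be the sum of $\alpha+\bar u$ over the parities $\alpha$ of the zones with apex $u$ that contain the cell. Then $u$ gets $L_u(\gamma+t)$.

These labels respect the gluing. This is immediate at interior vertices and along boundary edges. Across a segment with foot $v$, the rule preserves $a'$ and $o$ if the other end has even height, and exchanges them otherwise. The gluing does the same to $\{\alpha,\alpha'\}$ and its complement. Moreover, by the rule every vertex of parity other than $\gamma$ has the label $R(\gamma)$. So the label is constant on each region.

Next we find adjacent labels. If $u$ is not an apex, the $\bar u$-copy of its cell shows that $u$ borders its parent. If $u$ is an apex, one of the two cells along any leg lies in no zone of $u$ or in two, and its $\bar u$-copy shows the same. At a side of any cell, $a$ borders $a'$. One cell beside a foot of the first insertion keeps the initial pair $\{a,a'\}$. Thus $B$ borders $E$ for even $d$, and $E$ borders itself for odd $d$. In particular all labels occur. A maximal curve has as many regions as there are labels, so we have a bijection, and we have found one adjacency for each component.

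It remains to see that $E$ is the outer region. For odd $d$ it borders the pseudo-line. For even $d$, let $\beta_i$ be the odd parity on side $i$. If no star has feet on all three sides, then by induction some cell meets all three sides and keeps the initial state; let $C=C'$ be this cell. Otherwise let $p$ be such a star. It lies in no other zone, and we may assume $\bar p\in\{0,\beta_1\}$. Let $C$ be the cell at $p$ between legs to sides $2$ and $3$, and $C'$ the one between legs to sides $1$ and $2$. Both have $t\in\{0,\beta_1\}$, and their states equal $E$ at all $\beta_i$.

Now walk through the $\beta_2$-, $\beta_1$- and $\beta_3$-copies of $C$, and return through the $\beta_2$- and $\beta_3$-copies of $C'$, changing cells at images of $p$ if $C\ne C'$. This loop lies in $E$ and crosses each coordinate line once. So it is not contractible, and $E$ lies in no oval.
\end{proof}

\begin{example}\label{ex:first}
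Let $d=8$. Without splits, the three even interior points are the children of $B$, and the symbol is $(3)$. Insert the split with apex $p=(3,3)$ and feet $(1,0)$, $(5,0)$. In its zone, $(E,B,E)$ becomes $(p,E,B)$. So $(3,2)$ becomes a child of $p$, while $(2,1)$, $(3,1)$, $(4,1)$ become children of $B$. The new symbol is $(6,1)$.
\end{example}

\subsection{Regularity}

Add to a collection any noncrossing segments from apexes to boundary lattice points. Call an apex \emph{anchored} if the segments at it then span the plane positively. The following is an instance of Maxwell's correspondence between stresses and liftings.

\begin{lemma}\label{lem:regular}
If every cell of a collection has at most two unanchored apexes on its boundary, then the collection is regular.
\end{lemma}

\begin{proof}
Complete the segments to a triangulation whose vertices are the apexes and the boundary lattice points. A cycle of apexes cannot cross a split, so it lies in one closed cell. Hence the unanchored apexes span a forest. At each of them choose positive weights on the incident edges such that the weighted edge vectors sum to zero. Rescale along the forest so that the choices agree. Give positive weights to the remaining interior edges; by definition, we can do this so that the anchored apexes are balanced as well.

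There is then a convex piecewise linear function whose gradient jumps across each edge by the weighted edge vector, turned by a right angle. Add a small multiple of $x^2+y^2$ and perturb generically. The induced regular triangulation refines ours and uses all lattice points.
\end{proof}

\section{Reductions}\label{sec:reductions}

From now on $d\in\{8,9\}$. We write $\p{xy}$ for the interior point $(x,y)$. Boundary points are numbered counterclockwise modulo $3d$, so that $(t,0)$ is $t$ and $(0,t)$ is $-t$; see Figure~\ref{fig:ring}. The zone with apex $p$ and arc $[s,t]$ is written $p[s,t]$. The rule is invariant under the symmetries of $\Delta$. These are generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,d-x-y)$, which act on the boundary by $t\mapsto-t$ and $t\mapsto2d-t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!25] (1,0)--(3,3)--(5,0)--cycle;
\fill[gray!25] (6,0)--(9,0)--(4,5)--cycle;
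\draw[gray] (0,0)--(9,0)--(0,9)--cycle;
\draw[thick] (1,0)--(3,3)--(5,0) (6,0)--(4,5);
\draw[dashed] (2,2)--(5,2)--(2,5)--cycle;
\foreach \x in {0,...,9}{\pgfmathtruncatemacro{\m}{9-\x}
  \foreach \y in {0,...,\m} \fill (\x,\y) circle (1.8pt);}
\foreach \q in {(2,2),(3,2),(4,2),(5,2),(4,3),(3,4),(2,5),(2,4),(2,3)} \draw \q circle (5pt);
\foreach \t in {0,...,9} \node[below,font=\tiny] at (\t,0) {$\t$};
\foreach \t in {1,...,8} \node[left,font=\tiny] at (0,\t) {$-\t$};
\foreach \t in {10,...,18} \node[above right,font=\tiny,inner sep=1pt] at (18-\t,\t-9) {$\t$};
\end{tikzpicture}
\caption{Degree nine: the ring, the atom $\p{33}[1,5]$ and the cut $[6,14]$.}
\label{fig:ring}
\end{figure}

\subsection{Cuts and atoms}

The \emph{effect} of an insertion is the change in the formal sum of the parents of all interior points. A simple split changes the state only if both feet have odd distance from its corner. If one distance is $1$, the zone has no interior lattice point. If one is $9$, the split lies in no zone of a star and is inserted into the constant state $E$. So we delete all simple splits except those with distances $\{3,5\}$, $\{3,7\}$ or $\{5,7\}$. We call their zones \emph{cuts} and denote them by their arcs. The first two kinds are \emph{small} and have effect $4(a-o)$. The third is \emph{large} and has effect $8(a-o)$.

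A zone of a star \emph{captures} the interior points of its own parity that it contains. The primitive segments from the apex to boundary points of that parity divide the zone into \emph{wedges}. A wedge that captures a point $u$ is an \emph{atom for $u$}. The atoms in the zones of a star are the atoms \emph{of} that star.

Seen from an apex $(z,h)$, the point $(x,y)$ lies in the direction of the point
\begin{equation}\label{eq:direction}
t=z+(x-z)h/(h-y)
\end{equation}
of the bottom side. Applying this with $y=2,4,6$ gives Table~\ref{tab:atoms}. For $d=9$, all atoms are symmetric images of these. For $d=8$ the same holds for the entries with interior apex and arc in $[-2,8]$. In degree nine the captured points form a cycle, the \emph{ring}
\[
\p{22},\ \p{32},\ \p{42},\ \p{52},\ \p{43},\ \p{34},\ \p{25},\ \p{24},\ \p{23}.
\]
Its even points are $\p{22}$, $\p{42}$ and $\p{24}$. Every statement below about which atoms overlap, or \emph{fit} into a given part of $\Delta$, is read off Table~\ref{tab:atoms} by comparing arcs and locating apexes with~\eqref{eq:direction}.

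\begin{table}[ht]
\centering\small
\begin{tabular}{cll}
\toprule
apex & even atoms & odd atoms\\
\midrule
$\p{13}$ & $[2,6]_{\p{22}}$ & $[5,9]_{\p{32}}$\\
$\p{23}$ & $[0,4]_{\p{22}}$ & $[3,7]_{\p{32}}$\\
$\p{33}$ & $[-2,2]_{\p{22}}$, $[4,8]_{\p{42}}$ & $[1,5]_{\p{32}}$, $[7,11]_{\p{52}}$\\
$\p{43}$ & $[2,6]_{\p{42}}$ & $[5,9]_{\p{52}}$\\
$\p{53}$ & $[0,4]_{\p{42}}$ & $[3,7]_{\p{52}}$\\
$\p{14}$ & $[2,4]_{\p{22}}$, $[6,8]_{\p{42}}$ & \\
$\p{24}$ & & $[3,5]_{\p{32}}$, $[7,9]_{\p{52}}$\\
$\p{34}$ & $[0,2]_{\p{22}}$, $[4,6]_{\p{42}}$ & \\
$\p{44}$ & & $[1,3]_{\p{32}}$, $[5,7]_{\p{52}}$\\
$\p{15}$ & $[2,4]_{\p{22}}$, $[4,8]_{\p{42},\p{24}}$ & $[3,5]_{\p{32}}$, $[7,9]_{\p{52}}$\\
$\p{25}$ & $[0,4]_{\p{22},\p{24}}$, $[4,6]_{\p{42}}$ & $[3,5]_{\p{32}}$, $[5,9]_{\p{52},\p{34}}$\\
$\p{35}$ & $[0,2]_{\p{22}}$, $[4,6]_{\p{42}}$ & $[1,5]_{\p{32},\p{34}}$, $[5,7]_{\p{52}}$\\
$\p{16}$ & $[2,6]_{\p{22},\p{42},\p{24}}$ & \\
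$\p{26}$ & & $[3,7]_{\p{32},\p{52},\p{34}}$\\
$\p{17}$ & $[2,4]_{\p{22},\p{24}}$, $[4,6]_{\p{42}}$ & $[3,5]_{\p{32}}$, $[5,7]_{\p{52},\p{34}}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The atoms on the bottom side for $d=9$. Subscripts are the captured points.}
\label{tab:atoms}
\end{table}

\begin{lemma}\label{lem:effect}
The effect of a star $p$ is the sum of the following terms.
\begin{enumerate}
\item An atom that captures $n$ points contributes $n(p-a)+r(a'-o)$ for some integer $r$. At even height $r=0$. At heights $3$ and $5$ we have $r=3$ if $n=1$.
\item Two overlapping atoms contribute a further $k(p+o-a-a')$. If each captures one point, then $k=1,2,3$ at heights $3,5,7$. Otherwise $k=0,-1$ at heights $5,7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the rule to each point of a wedge of parity $\alpha$. This gives the first term; for an apex at odd height, $r$ is the number of points of odd height minus the number of points of parity $\alpha'$. In the intersection of two wedges, the last line of the rule differs from the sum of the two separate changes by $p+o-a-a'$ at a point of odd height, and by its negative at a point of even height. Counting with \eqref{eq:direction} gives the stated values. It gives $r=k=0$ for wedges that are not atoms.
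\end{proof}

Say that an atom \emph{binds} the points it captures and their neighbors on the ring. In addition, $\p{15}[3,5]$ and $\p{25}[3,5]$ bind $\p{24}$. A cut at the origin binds $\p{22}$, and also $\p{42}$ and $\p{24}$ if it is large.

\begin{lemma}\label{lem:bind}
Let $d=9$, and let $X$ be an atom or cut that binds $e$.
\begin{enumerate}
\item Every atom for $e$ with another apex overlaps $X$.
\item If $e$ is even, every even zone with another apex that contains $X$ captures $e$.
\item Atoms for $\p{42}$, $\p{43}$ and $\p{24}$ with three different apexes are never pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to symmetry the neighboring pairs are $\p{22},\p{32}$ and $\p{32},\p{42}$. For these and for the additional cases, Table~\ref{tab:atoms} shows that the arcs overlap, or two legs cross, or an apex lies inside the other polygon.

(2) If the apex of the zone admits an atom for $e$, then by (1) this atom is one of the wedges of the zone. The odd points admitting no atom for $\p{22}$ are $\p{11},\p{12},\p{21}$. For $\p{42}$ there are also $\p{31},\p{41},\p{13},\p{23},\p{32}$, and for $\p{24}$ their mirror images. No even zone with such an apex contains $X$.

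(3) Disjoint atoms for $\p{42}$ and $\p{43}$ lie on opposite sides of the median through $(9,0)$. The first is $\p{33}[4,8]$, $\p{14}[6,8]$, $\p{52}[-4,0]$ or $\p{71}[-4,-2]$. The second is $\p{33}[10,14]$, $\p{14}[10,12]$, $\p{52}[-9,-5]$ or $\p{71}[-7,-5]$. An atom for $\p{24}$ with a third apex overlaps the last three of the second list. If it avoids $\p{33}[10,14]$, it overlaps the last three of the first list.
\end{proof}

By (2) and symmetry, a zone that captures nothing contains no atom and no cut. This holds for $d=8$ as well, since after a symmetry any zone lies along the two axes. By Lemma~\ref{lem:effect} we may delete all such zones. None of our deletions destroys regularity.

\subsection{Fillings}

In this subsection we work inside $8\Delta_2$, with apexes in its interior. We start from a state that has a value $P$ at the even parity and $E$ at the odd ones.

\begin{lemma}\label{lem:odd}
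To compute effects, we may assume that each odd zone is an atom containing no other split. There is at most one such atom, except for the pair $\p{33}[1,5]$, $\p{33}[-5,-1]$ and its symmetric images.
\end{lemma}

\begin{proof}
An odd zone on the bottom side has exactly one atom, which captures $\p{32}$. If its apex $q$ has height $4$, then $q$ has parent $P$ and the effect is $q-E$. At heights $3$ and $5$, the parent is $E$ and the effect is $q+3P-4E$.

The only atoms that fit into such a zone are atoms for $\p{32}$ of smaller height, inside $\p{24}[1,7]$, $\p{15}[3,7]$ or $\p{25}[1,5]$. So nested odd zones form a chain, which no even leg enters. By the rule and Lemma~\ref{lem:effect}, a chain acts like a single atom of height $4$ or $3$, according as the number of odd heights in it is even or odd. We replace it by such an atom inside its largest zone. Finally, odd atoms on two different sides overlap, except for the stated pair.
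\end{proof}

A \emph{filling} is a collection in $8\Delta_2$ with all arcs in $[-8,8]$. Suppose that $P$ has parent $E$. We write its effect as $(m\mid\mu)$ if $P$ gains $m$ children and new nests with symbol $\mu$ appear beside $P$, and as $(m)$ if there are none. We write $(m[c])$ if $P$ gains $m$ children and one child of $P$ gains $c$. Consider the following condition on a filling.
\begin{itemize}
\item[(H)] No atom captures $\p{42}$, and no odd atom has apex $\p{51}$ or $\p{52}$.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{cl p{.26\textwidth} p{.32\textwidth}}
\toprule
 & odd atoms & $\p{24}$ not captured & $\p{24}$ captured\\
\midrule
1 & none & $(0)$, $(-1|1)$, $(4)^*$, $(-1|5)^*$ & $(-1|1)$, $(-2|2)$, $(-2|1,1)$,\newline $(3|1)^*$, $(-2|6)^*$, $(-2|5,1)^*$\\
2 & $\p{33}[-5,-1]$ or $\p{32}[-7,-3]$ & $(3|1)$, $(1|3)$, $(7|1)^*$, $(1|7)^*$ & $(1|3)$, $(-1|5)$, $(-2|5,1)$,\newline $(-2|3,3)$, $(-2|9,1)^*$\\
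3 & $\p{33}[1,5]$ or $\p{23}[3,7]$ & $(3|1)$, $(1|3)$, $(7|1)^*$, $(1|7)^*$ & $(2|2)$, $(0|4)$, $(2|1,1)$, $(0|3,1)$\\
4 & $\p{15}[3,5]$ & $(3|1)$, $(0|4)$, $(7|1)^*$, $(0|8)^*$ & \\
5 & $\p{25}[3,5]$ & $(3|1)$, $(7|1)^*$ & $(1|3)$, $(1|7)^*$\\
6 & $\p{24}[3,5]$ or $\p{42}[-5,-3]$ & $(0[1])$, $(4[1])^*$ & \\
7 & $\p{33}[1,5]$ and $\p{33}[-5,-1]$ & $(6|2)$, $(3|5)$ & $(4|4)$, $(1|7)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Effects of fillings that satisfy (H) and have no large cut. An asterisk marks the presence of a small cut.}
\label{tab:fill}
\end{table}

\begin{proposition}\label{prop:fill}
A large cut together with its contents has one of the effects
\begin{equation}\label{eq:large}
(8),\ (7|1),\ (8[1]),\quad (4),\ (3|1),\ (4[1]),\ (4[3]),\ (4[4]),\ (4[5]),\quad (0[1]),\ (0[8]).
\end{equation}
The effect of a filling that satisfies \textup{(H)} appears in \eqref{eq:large} or in Table~\ref{tab:fill}. The entry $(-2|9,1)$ requires a zone with apex $\p{41}$ whose arc contains $[-8,6]$.
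\end{proposition}

\begin{proof}
First assume (H) and that there is no large cut. A small cut contains no atom, and two nested small cuts cancel. So we may assume that there is at most one.

For an even point $e$, let $\lambda(e)$ be the innermost star that captures it. For the apex $q$ of an odd atom, let $\lambda(q)$ be the innermost other star with an even zone containing $q$. In both cases take $P$ if there is no such star. By Lemma~\ref{lem:bind}, the cut lies in the same even zones as $\p{22}$, and $\lambda(e)\in\{q,\lambda(q)\}$ whenever the odd atom binds $e$. By Lemma~\ref{lem:effect} the effect consists of the following parts.
\begin{itemize}
\item For each even point $e$, one child passes from $P$ to $\lambda(e)$.
\item The cut gives four children to $\lambda(\p{22})$.
\item An odd atom gives one child to $q$ and, at odd height, three children to $\lambda(q)$.
\item For each even atom of $q$ that overlaps it, $k$ children pass from $\lambda(q)$ to $q$.
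\end{itemize}
In rows 3--7 we have $\lambda(q)=P$, because an enclosing zone would capture $\p{42}$. The table now results from running through $\lambda(\p{22})$ and $\lambda(\p{24})$, with two exclusions. In row 3, no atom for $\p{24}$ fits beside the cut $[-5,3]$ or $[-7,3]$. In row 2, a zone enclosing both $\p{32}[-7,-3]$ and a cut has an arc containing $[-8,6]$. As it captures $\p{24}$ but not $\p{42}$, its apex is $\p{41}$. Then the star $\p{32}$ cannot enclose the cut, since it would enclose $\p{41}$.

By symmetry let the large cut be $[-7,5]$. Its contents satisfy (H), do not capture $\p{24}$, and belong to row 1, 2, 4 or 6. The entry $(1|7)$ would need the foot $6$. Inside the cut $P$ and $E$ are exchanged. Hence the entries $(m)$, $(m|c)$ and $(m[1])$ lead to the total effects $(8-m)$, $((8-m-c)[c])$ and $(7-m\mid1)$, which gives \eqref{eq:large}. Under (H), Lemma~\ref{lem:bind} shows that a filling has no split outside a large cut.
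\end{proof}

We add effects by $(m|\mu)+(m'|\mu')=(m+m'\mid\mu\sqcup\mu')$ and $(g)+(m[c])=((g+m)[c])$, and we abbreviate $(g)$ to $g$. Put
\begin{gather*}
\cE_1=\{(0),(-1|1)\},\qquad \cE_2=\cE_1\cup\{(4),(-1|5)\},\qquad \cE_3=\cE_2\cup\{(3|1),(1|3)\},\\
\Gamma=\{(2),(6),(1,1),(5,1),(3,3)\}.
\end{gather*}

\begin{corollary}\label{cor:few}
Let $d=9$, and let a filling lie in the even zones of a star $p$.
\begin{enumerate}
\item If $p$ captures one even point, the effect lies in $\cE_2$, and in $\cE_1$ if there is no cut.
\item If $p$ captures two, then the effect lies in $\cE_3$, or the filling captures both and has effect $(-2|\mu)$ with $\mu\in\Gamma$, or we are in the following \emph{exceptional case}: up to symmetry $p=\p{14}$, its arc contains $[-6,8]$, and the effect is $(7|1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemma~\ref{lem:bind}(2). If $p$ does not capture $\p{22}$, there are no cuts and no odd atoms, and the claim is clear. Otherwise we may assume that $p$ does not capture $\p{42}$. Then (H) holds, and only row 1 and, in case (2), row 2 can occur. The starred entries of row 2 force $p=\p{41}$ as above, which leaves $(7|1)$.
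\end{proof}

\section{Results}\label{sec:results}

\subsection{Restrictions in degree eight}

\begin{proposition}\label{prop:eight}
The symbol of a regular collection of degree $8$ lies in $\cL_8$.
\end{proposition}

\begin{proof}
Let $n$ be the number of grandchildren of $E$; initially $n=3$. Call the cuts and odd atoms that lie in no other cut \emph{pieces}. Outside the pieces, all states are $E$ at the odd parities and a child of $E$ at the even one. So only the pieces change $n$. Together with its contents, a small cut adds $0$ or $4$, and a large cut acts as in \eqref{eq:large}. An odd atom adds $4$, or else adds $0$ and creates a $[1]$.

Small cuts have arcs of length at least $8$, and the boundary has length $24$. So there are at most three cuts, at most two beside an odd atom, and at most one beside a pair of odd atoms. Beside the large cut $[-7,5]$ only one piece fits, namely $[5,13]$ or $[5,15]$. Hence $n\in\{3,7,11,15\}$. A symbol $(n[c])$ with $c>1$ arises from \eqref{eq:large} by adding $3$ or $7$, so it lies in $\cL_8$. By Theorem~\ref{thm:viro}, it remains to exclude $(9,6)$ and symbols with three entries for $n=15$. Up to symmetry the pieces are then
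\begin{enumerate}
\item three small cuts;
\item $[-7,5]$, and $[5,13]$ or $[5,15]$;
\item $\p{33}[1,5]$, $[5,13]$, and $[13,21]$ or $[13,23]$;
\item $\p{25}[3,5]$, one of $[-5,3]$, $[-7,3]$, and one of $[5,13]$, $[5,15]$;
\item $\p{33}[1,5]$, $\p{33}[-5,-1]$, and $[5,13]$ or $[5,15]$.
\end{enumerate}
Consider a further star outside the pieces. In (1) it has no feet available. In (3) its atom would be $\p{43}[-2,0]$. In the other cases the arc of its atom lies in $[14,18]$, so its apex is $\p{32}$, $\p{31}$ or $\p{41}$. Each of these apexes lies inside a piece, so there is no such star.

Thus (1) and (2) give $(15)$, $(14,1)$ or $(15[1])$. In the other cases only $B$ and the apex $q$ of the odd atoms can have children. By Lemma~\ref{lem:effect}, the number of children of $q$ is
\[
1+2i+11j\ \text{ in (3)},\qquad 1+6i+7j\ \text{ in (4)},\qquad 2+3i+6j+2l\ \text{ in (5)},
\]
where $i,j,l\in\{0,1\}$ record the even atoms of $q$. In (3) the atoms for $\p{42}$ and $\p{24}$ occur only together, since no even foot is available between them. None of these numbers is $6$ or $9$.
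\end{proof}

\subsection{Restrictions in degree nine}

A cut that lies in no zone of a star now has no effect, and we delete it. A \emph{module} is a star $p$ lying in no zone, together with everything inside its zones. The symbol of a collection is the concatenation of the symbols of its modules.

Let $K$ be the set of points captured by $p$. For a corner $t\in\{0,9,18\}$, the \emph{$t$-room} of $p$ is the part of $\Delta$ covered by a zone of $p$ with the parity of $t$ and by no other zone of $p$. Up to symmetry its contents form a filling with $P=p$. A room is \emph{bare} if no atom fits into it; then its contents add $0$ or $4$ children to $p$. We write $g$ for the number of children of $p$ once the star and the contents of its bare rooms are inserted. By Lemma~\ref{lem:effect}, the star itself contributes $|K|+\sum k$. Adding the remaining effects to $g$, and dropping the bar and any zero, gives the symbol of the module.

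Up to symmetry $p$ is one of $\p{33},\p{14},\p{34},\p{35},\p{25},\p{17},\p{16}$. The atoms available at $\p{33}$ are $[3i-2,3i+2]$, one for each point of the ring. For the other six apexes, those not shown in Table~\ref{tab:atoms} are
\[
\p{14}\colon[10,12]_{\p{43}},[14,16]_{\p{25}};\quad
\p{34}\colon[-9,-5]_{\p{25}},[-6,-2]_{\p{24}};\quad
\p{35}\colon[-7,-3]_{\p{25}},[-4,0]_{\p{24}}.
\]

We first dispose of the exceptional case of Corollary~\ref{cor:few} for the star $p=\p{14}$ of a module. Its even zone yields $(9|1)$, and all other atoms lie along $[8,21]$. They have apex $\p{14}$, $\p{33}$, $\p{24}$ or $\p{15}$ and capture only $\p{43},\p{34},\p{25}$. No star except $\p{14}$ can enclose a cut there. So they add either $(0|\mu)$ with $\mu\in\{(1),(2),(3),(5),(1,1)\}$, or one of $(0)$, $(1)$, $(2)$, $(5)$, $(6)$, $(1|1)$, $(5|1)$, $(3|3)$. All the sums lie in $\cL_9$, and we exclude this case from now on.

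By Corollary~\ref{cor:few}, at most two captured points of one parity, together with their room, contribute an element of
\[
\cH=\{(0)\}\cup(1+\cE_2)\cup(2+\cE_3)\cup\{(0|\mu):\mu\in\Gamma\}.
\]
Comparison with Table~\ref{tab:nine} shows that $\cL_9$ contains $\cL_8$ and the following sums, as far as their entries are nonnegative.
\begin{itemize}
\item[(L1)] $g+\varepsilon$ for $1\le g\le10$ and $\varepsilon$ as in Proposition~\ref{prop:fill}, except for $\varepsilon=(-2|9,1)$ with $g=8,10$. For \eqref{eq:large} we need $g\ge3$, which holds whenever a large cut is enclosed.
\item[(L2)] $\cH+\cH$, $\ 7+\cE_3+\cE_3$, and $g+\cE_1+\cE_3$ for $g\le11$.
\end{itemize}

\begin{proposition}\label{prop:module}
The symbol of a module of a regular collection of degree $9$ lies in $\cL_9$.
\end{proposition}

\begin{proof}
Suppose first that all zones of $p$ have one parity, say the even one. If $|K|\le2$, the symbol comes from $\cH$. If $|K|=3$, it equals the symbol of the filling viewed as a collection of degree $8$. This collection is regular, as we see by restricting the height function, so Proposition~\ref{prop:eight} applies. In particular this settles $p=\p{16}$. We now assume that at least two parities occur.

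\emph{Case (a): $p=\p{14}$.} No two atoms overlap, and we get $\cH+\cH$.

\emph{Case (b): $p=\p{33}$.} Here $g\le18$ is $|K|$ plus the number of neighboring pairs in $K$. Nothing fits where two zones overlap. The $0$-room can be occupied only if it reaches from $-4$ to $4$; then $\p{22}\in K$ and $\p{23},\p{32}\notin K$.

Suppose that this happens and that $\p{42},\p{24}\in K$. Then the other rooms are empty, and $g\in\{3,4,5,6,7,9,12\}$. The atoms that fit and violate (H) are $\p{14}[6,8]$ and $\p{51}[-5,-3]$. Each of them is incompatible with the mirror images of both, so we may assume (H). For $g\le9$ use (L1). For $g=12$ the room lies along $[-7,7]$, which excludes the last column of Table~\ref{tab:fill}. Row 7 is excluded since $\p{33}$ is taken. The remaining sums lie in $\cL_9$.

Otherwise each occupied room is symmetric to a part of $\p{33}[-4,8]$, with effect in $\cE_3$, or of $\p{33}[-4,4]$, with effect in $\cE_1$. With one occupied room, $g\le10$. With two of the first kind, $g\in\{4,7\}$. With any other two, $g\le5$. These cases are covered by (L2). Three occupied rooms give $3+\cE_1+\cE_1+\cE_1\subset\cL_9$.

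\emph{Case (c): $p\in\{\p{25},\p{17},\p{35}\}$ and $\p{32},\p{42}\in K$.} All rooms are bare, and $g\le18$. The zones overlap on the bottom side within $\p{25}[1,8]$, $\p{17}[3,6]$ or $\p{35}[1,6]$, where the state is $(E,E,p)$. Only atoms for $\p{32}$ or $\p{42}$ fit there. By Lemma~\ref{lem:bind}(1) they belong to a single star, unless a zone of height $4$ encloses an atom of height $3$, in which case the outer zone makes no difference. By Lemma~\ref{lem:effect}, one atom has effect $(0|1)$ or $(-3[1])$. Two atoms at $\p{33}$ have effect $(-5[3])$ and need all of $\p{25}[1,8]$, so $g=8$. Two atoms at $\p{25}$ have effect $(-4[4])$ and need all of $\p{17}[3,6]$, so $g\in\{7,11,15\}$. All these sums lie in $\cL_9$.

In the remaining cases nothing fits where two zones overlap.

\emph{Case (d): $p\in\{\p{25},\p{17}\}$.} If $\p{32},\p{42}\notin K$, we get $\cH+\cH$. Otherwise we may assume $\p{42},\p{52}\in K$ and $\p{32}\notin K$. The $9$-room lies along $[6,17]$ and is bare. The $0$-room lies along $[-8,5]$, condition (H) holds there, and $g\le9$. Use (L1).

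\emph{Case (e): $p=\p{34}$.} Here $\p{25}\in K$. If $\p{24}\notin K$, we get $\cH+\cH$. Otherwise the $18$-room lies along $[10,21]$ and is bare. The $0$-room lies along $[-5,8]$, the mirror image of (H) holds there, and $g\le9$. Use (L1).

\emph{Case (f): $p=\p{35}$.} The $18$-room is bare, and a cut in it has the foot $15$.

Let $\p{32}\in K$ and $\p{42}\notin K$. The $0$-room lies along $[-6,1]$ and is empty. The rotation $t\mapsto t-9$ turns the $9$-room into a $0$-room with apex $\p{51}$, where (H) holds. If the $18$-room has no cut, then $g\le7$. Otherwise the rotated room lies along $[-8,5]$, and $g\le11$. So (L1) applies unless $g=11$. Then $\p{22}\in K$, and the rotated room lies along $[-7,5]$. This excludes $(1|7)$ and the last column of Table~\ref{tab:fill}, and the remaining sums lie in $\cL_9$.

Let $\p{32},\p{42}\notin K$. If $\p{25}\notin K$, we get $\cH+\cH$. Otherwise the $0$-room lies along $[-3,4]$, and we get $g+\cE_1+\cE_2$ with $g\le9$.

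Let $\p{42}\in K$ and $\p{32}\notin K$. The $9$-room lies along $[6,17]$ and is bare. If $K$ contains just one of $\p{25},\p{52}$, then the $0$-room lies along $[-3,6]$ or $[-6,5]$. Condition (H) or its mirror image holds, $g\le10$, and (L1) applies. If $K$ contains both, the $0$-room lies along $[-3,5]$, and $g\le16$. The effect is then $(0)$, $(4)$, $(-1|1)$, $(3|1)$, $(0[1])$ or $(1|3)$. The last one needs the atom $\p{33}[-2,2]$, so that $\p{22},\p{24}\in K$ and $g\in\{8,12,16\}$. Again all sums lie in $\cL_9$.
\end{proof}

\begin{proposition}\label{prop:nine}
The symbol of a regular collection of degree $9$ lies in $\cL_9$.
\end{proposition}

\begin{proof}
We may assume that there are at least two modules. By Lemma~\ref{lem:bind}(1), their sets $K$ are disjoint and not adjacent on the ring. The \emph{span} of a module is the least number of consecutive ring points that contain $K$. By Table~\ref{tab:atoms}, Lemma~\ref{lem:effect} and Corollary~\ref{cor:few}, the modules of span at most $3$ are as follows, up to symmetry. A subscript is a lower bound for the length of boundary that the module covers.
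\begin{center}\small
\begin{tabular}{ll}
\toprule
$K$ & symbols\\
\midrule
$\{\p{32}\}$ & $(1)$\\
$\{\p{22}\}$ & $(1)$, $(5)_{10}$\\
$\{\p{22},\p{32}\}$ & $(3)_7$, $(7)_{13}$; and $(4)$, $(8)$ with apex $\p{15}$\\
$\{\p{32},\p{42}\}$ & $(3)_7$; the apexes $\p{25}$, $\p{17}$ leave no space for a second module\\
$\{\p{22},\p{42}\}$, $\{\p{22},\p{32},\p{42}\}$ & $\Gamma$, $(5)$\\
$\{\p{42},\p{43}\}$, $\{\p{42},\p{52},\p{43}\}$ & $(2)$, $(5)$, with apex $\p{33}$ or $\p{14}$\\
\bottomrule
\end{tabular}
\end{center}
So modules confined to $i\le3$ consecutive ring points have their joint symbol in $\Sigma_i$, where
\[
\Sigma_1=\{(1),(5)\},\qquad\Sigma_2=\Sigma_1\cup\{(3),(4),(7),(8)\},\qquad\Sigma_3=\Sigma_2\cup\Gamma.
\]
Put $\Sigma'=\Sigma_3\cup\{(9),(3,1),(7,1),(5,3)\}$. By Table~\ref{tab:nine}, the set $\cL_9$ contains
\begin{gather*}
\Sigma_3\sqcup\Sigma_3,\qquad\Sigma'\sqcup\Sigma_2,\qquad(11)\sqcup\Sigma_1,\qquad(g+\cE_1)\sqcup(1)\ \text{ for }g\le15,\\
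(g+\cE_1)\sqcup\Sigma_1\ \text{ and }\ (g+\cE_3)\sqcup(1)\ \text{ for }g\le10.
\end{gather*}
In Cases (a)--(d) some module has span at least $4$. We denote its apex by $p$ and call the other modules the \emph{rest}.

\emph{Case (a): $p=\p{33}$.} An atom fits between two zones of $p$ only if, up to rotation, $\p{23},\p{22},\p{32}\notin K$ and the gap contains the origin. There is only one such gap. If all rooms are empty, the module has symbol $(g)$ with $g\le7,9,11$ for span $4,5,6$, and the rest lies in $\Sigma_3,\Sigma_2,\Sigma_1$, respectively. Otherwise we may assume that the $9$-room is occupied. If $\p{24}\in K$, the module lies in $g+\cE_3$ with $g\le6$, and the rest lies along $[-4,5]$ and is $(1)$. If $\p{24}\notin K$, the module lies in $4+\cE_3$ or $2+\cE_1+\cE_1$, hence in $\Sigma'$. The rest lies along $[-7,5]$, where the atoms for $\p{23}$ overlap those for $\p{32}$. So it lies in $\Sigma_2$.

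\emph{Case (b): $p=\p{14}$.} Suppose that $K$ contains $\p{42}$ or $\p{43}$. The corresponding atom overlaps all atoms for $\p{23}$ and $\p{24}$. So every other module captures just one of $\p{22},\p{42},\p{43},\p{25}$. Counting it with the contribution of its parity, we get $\cH+\cH$. Now let $K=\{\p{22},\p{25}\}$. The rest lies in $\Sigma_3$, and so does the module unless it is $(10)$ or $(5,5)$. In that case it contains two cuts. As $[-5,3]$ and $[15,23]$ overlap, we may assume that the rest lies along $[6,14]$. It is then $(1)$ or $(3)$, and all four results lie in $\cL_9$.

\emph{Case (c): $p\in\{\p{25},\p{17},\p{16}\}$.} Up to symmetry, another atom fits only if $K=\{\p{24},\p{22},\p{32}\}$. Then the module is $(2)$, $(3)$, $(6)$ or $(7)$, and we get $\Sigma_3\sqcup\Sigma_3$.

\emph{Case (d): $p\in\{\p{34},\p{35}\}$.} Another atom fits in only three situations.

First, $K=\{\p{25},\p{22}\}$ or $\{\p{25},\p{24},\p{22}\}$, and the rest is confined to $\p{42},\p{52},\p{43}$. If $\p{24}\notin K$ or the $0$-room is empty, we get $\Sigma_3\sqcup\Sigma_3$. Otherwise the $0$-room reaches the foot $4$. The only atom for $\p{42}$ that can remain is $\p{35}[4,6]$, which contains $\p{43}$. So the rest lies in $\Sigma_2$. The module lies in $4+\cE_3$ or $8+\cE_1$, hence in $\Sigma'$, unless $p=\p{34}$ and the $18$-room contains a cut. Then it lies in $g+\cE_3$ with $g\le8$, while the rest lies along $[4,12]$ and is $(1)$.

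Second, $\p{22},\p{32}\notin K$, and the rest is confined to $\p{23},\p{22},\p{32}$. For $p=\p{34}$ we have $\p{42}\in K$ and get $\Sigma'\sqcup\Sigma_2$. For $p=\p{35}$, the module lies in $\Sigma_3$, in $g+\cE_1$ with $g\le15$, or in $g+\cE_2$ with $g\le8$. The rest lies along $[-3,5]$ and is $(1)$ or $(3)$. The latter needs $[-2,5]$, so that $K=\{\p{25},\p{52}\}$. We then get $(g+\cE_2)\sqcup(3)$ with $g\in\{2,6\}$, which lies in $\cL_9$.

Third, $p=\p{35}$, $\p{32}\in K$ and $\p{42},\p{52}\notin K$. The rest captures only $\p{52}$, and we get $(g+\cE_1)\sqcup\Sigma_1$ with $g\le10$.

\emph{Case (e): all spans are at most $3$.} Two modules give $\Sigma_3\sqcup\Sigma_3$, so let there be at least three. If one captures $\p{22}$ and $\p{42}$, then Lemma~\ref{lem:bind}(3) confines the others to three consecutive points, and we get $\Sigma_3\sqcup\Sigma_3$ again.

If one captures $\p{42}$ and $\p{43}$, it is $(2)$ or $(5)$, and there are exactly two others. Either both lie in $\Sigma_1$, or by symmetry they capture $\{\p{25}\}$ and $\{\p{23},\p{22}\}$. For the last set only the apexes $\p{32}$ and $\p{31}$ fit. They give $(3)$ or $(7)$ and cover $[-7,-5]$, so the module for $\p{25}$ is $(1)$. All these results lie in $\cL_9$.

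Finally let all spans be at most $2$. Suppose that there are four modules. If one captured two points, the sets $K$ would be separated by single points, and we would find a symmetric image of the triple excluded by Lemma~\ref{lem:bind}(3). So each captures one point, and at most two of these are among $\p{22},\p{52},\p{25}$. This gives $(1,1,1,1)$, $(5,1,1,1)$ or $(5,5,1,1)$.

Suppose that there are three modules. If one is $(4)$ or $(8)$, with apex $\p{15}$, the other two are confined to $\p{52},\p{43},\p{34},\p{25}$. They can neither have apex $\p{13}$ or $\p{31}$ nor enclose a cut at the corner $18$. So together they are $(1,1)$, $(3,1)$, $(5,1)$, $(7,1)$ or $(5,3)$, and we get $\Sigma'\sqcup\Sigma_2$. Otherwise all three entries lie in $\{1,3,5,7\}$. The only such triples missing from $\cL_9$ are $(7,5,5)$ and $(7,7,x)$ with $x\ge3$. They would cover a length greater than $27$.
\end{proof}

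\subsection{Constructions}

We write $p\{\dots\}$ for the star with apex $p$ and the given feet, and $+$ for the union of collections. All effects below follow from Lemma~\ref{lem:effect}. The basic fillings are
\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
$F_0=\emptyset$ & $(0)$ & $F_5=\p{32}\{-6,4\}+F_1$ & $(-1|5)$\\
$F_1=[-5,3]$ & $(4)$ & $F_6=\p{15}\{3,5\}+F_1$ & $(7|1)$\\
$F_2=\p{23}\{0,4\}$ & $(-1|1)$ & $F_7=\p{15}\{2,3,4,5\}$ & $(0|4)$\\
$F_3=\p{32}\{-7,-3\}$ & $(3|1)$ & $F_8=\p{15}\{-6,3,4,5\}+F_1$ & $(0|8)$\\
$F_4=\p{32}\{-7,-4,-3,0\}$ & $(1|3)$ & $F_9=\p{41}\{-8,6\}+F_3+[-3,5]$ & $(-2|9,1)$.
\end{tabular}
\end{center}
Let $F_i'$ be the image of $F_i$ under the symmetry $t\mapsto9-t$ of $9\Delta_2$. We use seven families of fillings.
\begin{center}\small
\begin{tabular}{lll}
\toprule
 & fillings & effects\\
\midrule
I & $F_0,\dots,F_8$, with or without $[-7,5]$ & as above, and all $(m[c])$ and $(8)$ in \eqref{eq:large}\\
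II & $\p{33}\{\pm1,\pm5\}$, $\p{33}\{\pm1,\pm2,\pm5\}$ & $(6|2)$, $(3|5)$\\
III & as II, with the further feet $-8,-4$ & $(4|4)$, $(1|7)$\\
IV & $\p{41}\{-8,4\}+F_i$ for $i\le4$ & $(-2|\mu)$ for $\mu\in\Gamma$\\
V & $F_9$ & $(-2|9,1)$\\
VI & $\p{32}\{-7,-4,-3,6\}+[-3,5]$ & $(1|7)$\\
VII & $\p{34}\{-6,-2\}$ with $\p{33}\{1,5\}$ or $\p{33}\{\pm2,1,5\}$ & $(2|1,1)$, $(0|3,1)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:8}]
By Theorem~\ref{thm:haas} and Proposition~\ref{prop:eight}, it remains to realize $\cL_8$. A filling with effect $\varepsilon$ has symbol $3+\varepsilon$. To the families I--IV and VII we may add the cut $[5,13]$, which gives $7+\varepsilon$. This yields all of $\cL_8$ except $(12,3)$, which comes from $\p{33}\{\pm2,1,5\}+[5,13]+[13,21]$. These collections have at most two apexes, so they are regular by Lemma~\ref{lem:regular}.
\end{proof}

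\begin{proof}[Proof of Theorem~\ref{thm:9}]
By Theorem~\ref{thm:haas} and Proposition~\ref{prop:nine}, it remains to realize $\cL_9$. Placing a filling with effect $\varepsilon$ in the $0$-room of one of the following modules gives $g+\varepsilon$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
module & $g$ & families\\
\midrule
$\p{33}\{\pm8\}$ with the atoms for some of $\p{52},\p{43},\p{34}$ & $3,4,5,6,7,9$ & I, IV--VI\\
$\p{33}\{\pm8\}$ with the atoms for $\p{52},\p{43},\p{34},\p{25}$ & $12$ & I, VI\\
$\p{51}\{-8,6\}$, $\p{51}\{-8,6,11,15\}$, $\p{51}\{-8,6,11,14,15,18\}$ & $3,4,6$ & I--IV\\
$[6,14]$ with $\p{51}\{-8,5,6,15\}$ or $\p{51}\{-8,5,6,14,15,18\}$ & $8,10$ & I--IV\\
the last five, with the atom $\p{51}[18,20]$ added & $4,5,7,9,11$ & I, II\\
$\p{43}\{-8,5,6,15\}+[6,14]$ & $9$ & III, VII\\
$\p{35}\{-6,5,6,15\}$, without or with $[6,14]$ & $6,10$ & VII\\
\bottomrule
\end{tabular}
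\end{center}
The symbols of Table~\ref{tab:nine} that are still missing occur in the following list.
\begin{center}\small
\begin{tabular}{p{.64\textwidth}l}
\toprule
collection & symbols\\
\midrule
$F_0$, $F_2$, or a filling from IV on its own & $(\,)$, $(1)$, $\Gamma$\\
$\p{33}\{-8,4,5,17\}+F_i+F_j'$ for $i,j\le5$ & $4+\cE_3+\cE_3$\\
the same with the further feet $16,20$ at $\p{33}$ & $7+\cE_3+\cE_3$\\
$\p{41}\{-8,4\}+F_i+\p{33}\{5,17\}+F_j'$ for $i,j\le4$ & $\Gamma\sqcup\Gamma$\\
$\p{33}\{5,16,17,20\}+F_3'$ with $F_7$ or $F_8$ & $(4,7,1)$, $(8,7,1)$\\
$\p{33}\{5,16,17,20\}+F_4'$ with $F_5$ or $F_8$ & $(5,5,3)$, $(8,5,3)$\\
$F_9+\p{41}\{7,17\}$ with $F_3'$ or $F_4'$ & $(14,1,1)$, $(12,3,1)$\\
$F_9+\p{42}\{9,13\}+\p{33}\{13,17\}$ & $(9,1,1,1)$\\
$\p{13}\{-4,5,6,9\}+\p{42}\{9,13\}+\p{33}\{13,17,19,23\}$ & $(2,3,1)$\\
the same with $[-3,5]$ & $(2,7,1)$\\
$\p{43}\{-4,5,6,9\}+\p{33}\{1,5\}+\p{15}\{9,12,13,22\}+[13,21]$ & $(7,7,1)$\\
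$\p{35}\{-4,-3,5,6,14,15\}+[6,14]+[15,23]+\p{33}\{\pm2,1,5\}$ & $(17,3)$\\
$\p{33}\{1,5\}$ with $\p{35}\{0,1,5,6\}$ or $\p{35}\{-4,1,5,6\}$ & $(1[1])$, $(2[1])$\\
$\p{25}\{0,1,8,9\}+\p{33}\{1,4,5,8\}$ & $(3[3])$\\
$\p{17}\{2,3,6,7\}+\p{25}\{3,4,5,6\}$ & $(3[4])$\\
\bottomrule
\end{tabular}
\end{center}
No cell of these collections has more than three apexes, and three occur only in the following cases. For family VII, the outer apex $\p{43}$ or $\p{35}$ is anchored by its legs. For $(9,1,1,1)$, we anchor $\p{41}$ by joining it to $-3$ and $5$. For $(2,3,1)$ and $(2,7,1)$, we anchor $\p{13}$ by joining it to $-3$. So all the collections are regular by Lemma~\ref{lem:regular}.
\end{proof}

\end{document}
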